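\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{The sparsest $k$-critical hypergraphs without graph edges have almost $(k-2)n$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is $k$-{\em critical} if its chromatic number is $k$ and all its proper subhypergraphs are $(k-1)$-colorable. We prove that an $n$-vertex $k$-critical hypergraph whose edges have size at least $r\geq 3$ has more than $(k-2-\varepsilon_r)n$ edges, where $\varepsilon_r=r^{O(1)}2^{-r}$ does not depend on $k$. Together with a construction, this shows that for every $k\geq4$ the least asymptotic density of $r$-uniform $k$-critical hypergraphs is $k-2-2^{-\Theta(r)}$. In particular, the error term $3k^{2/3}$ in the bound of Kostochka and Stiebitz from 2000 can be replaced by an absolute constant. The bound also holds for list coloring. The proof is based on the potential method of Kostochka and Yancey.
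\end{abstract}

\section{Introduction}

A {\em $k$-coloring} of a hypergraph $H$ gives each vertex one of $k$ colors so that no edge is monochromatic. The {\em chromatic number} of $H$ is the least $k$ for which such a coloring exists. We call $H$ {\em $k$-critical} if it has no $(k-1)$-coloring, while each of its proper subhypergraphs has one. Edges of size $2$ are {\em graph edges}, and $H$ is {\em $r$-uniform} if all its edges have size $r$.

For $k\geq 4$ and $r\geq 2$, let $f_{k,r}(n)$ be the least number of edges in an $r$-uniform $k$-critical hypergraph with $n$ vertices (infinite if there is none), and let
$$\alpha(k,r)=\liminf_{n\to\infty}\frac{f_{k,r}(n)}{n}.$$
Kostochka and Yancey~\cite{KY} settled the case of graphs by proving that $\alpha(k,2)=\frac k2-\frac1{k-1}$. They name the hypergraph case among their open questions, but do not treat it.

Critical hypergraphs have been studied since the 1970s; see~\cite{Toft} and the survey~\cite{Ko}. Every vertex of a $k$-critical hypergraph lies in at least $k-1$ edges, but this gives only $\alpha(k,r)\geq (k-1)/r$. For three colors, a classical theorem of Lov\'asz~\cite{Lo}, Woodall~\cite{Wo} and Seymour~\cite{Se} says that a $3$-critical hypergraph has at least as many edges as vertices. For more colors one has the following problem, which was studied by Abbott and Hare~\cite{AH}.

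\begin{problem}\label{prob}
How large is $\alpha(k,r)$ for $k\geq 4$ and $r\geq 3$?
\end{problem}

Constructions in~\cite{AH,AHZ,KN} have about $(k-2)n$ edges. The best lower bound for large $k$ that we know of is the following.

\begin{theorem}[Kostochka and Stiebitz~\cite{KS}]\label{thKS}
Every $(k+1)$-critical hypergraph with $n$ vertices and no graph edges has at least $(k-3k^{2/3})n$ edges.
\end{theorem}

This bound is empty for $k\leq 27$, and it leaves a gap of order $k^{2/3}$. We solve Problem~\ref{prob} for all $k$ and $r$, up to an additive error that is independent of $k$ and exponentially small in $r$.

Let $L$ assign a finite set $L(v)$ of colors to each vertex $v$. An {\em $L$-coloring} is a coloring without monochromatic edges in which every $v$ gets a color from $L(v)$. We call $H$ {\em $L$-critical} if it has no $L$-coloring, but $H-v$ has one for every vertex $v$. Here is our main result.

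\begin{theorem}\label{main}
Let $r\geq 3$ and $\varepsilon_r=r^{1100}2^{-r}$. If $H$ is $L$-critical and all its edges have size at least $r$, then
$$|E(H)|\geq 1+\sum_{v\in V(H)}\bigl(|L(v)|-1-\varepsilon_r\bigr).$$
In particular, if $H$ is $k$-critical, then $|E(H)|>(k-2-\varepsilon_r)|V(H)|$.
\end{theorem}

The exponent $1100$ is not optimized. A shorter argument gives small constants, at the price of a factor $\ln k$.

\begin{theorem}\label{explicit}
Let $r\geq3$. If $H$ is $k$-critical and all its edges have size at least $r$, then
$$|E(H)|>\left(k-2-27\,(2/3)^r(1+\ln k)\right)|V(H)|.$$
\end{theorem}

An exponentially small error term cannot be avoided.

\begin{theorem}\label{sharp}
If $k\geq 4$ and $r\geq 3$, then $\alpha(k,r)\leq k-2-4^{1-r}$.
\end{theorem}

Theorems~\ref{main} and~\ref{sharp} immediately give the next statement. For its last part, take $r=3$ in Theorem~\ref{main}.

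\begin{cor}\label{cor1}
For all $k\geq 4$ and $r\geq 3$,
$$4^{1-r}\leq k-2-\alpha(k,r)\leq r^{1100}2^{-r}.$$
Thus $\alpha(k,r)\to k-2$ as $r\to\infty$, uniformly in $k$. Moreover, there is an absolute constant $C$ such that every $n$-vertex $k$-critical hypergraph without graph edges has at least $(k-C)n$ edges.
\end{cor}

Let $d(H)$ be the maximum of $|E(H[R])|/|R|$ over nonempty sets $R\subseteq V(H)$. A hypergraph with no $L$-coloring has an $L$-critical induced subhypergraph, so we also get a coloring theorem.

\begin{cor}\label{cor2}
If all edges of $H$ have size at least $r\geq 3$, then $H$ is colorable from any lists of size at least $d(H)+1+\varepsilon_r$.
\end{cor}

For comparison, a complete graph $H$ needs $2d(H)+1$ colors.

The proof follows the key idea of~\cite{KY}. We give each vertex set a potential. In a minimal counterexample no proper subset has low potential, since such a set could be colored first and the rest treated by induction. Potentials that depend on list sizes were used for graphs in~\cite{BCKX,Br}, where the potential of a set is bounded below by a multiple of the size of its boundary. Our Claim~\ref{gap} is a bound of this kind. The difference is that the gain from a boundary edge decreases with the list sizes on that edge, fast enough that the total cost per vertex is bounded. Such a small gain still makes all degrees polynomial in the list sizes.

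We then color the counterexample by the counting method of Rosenfeld~\cite{Ro}, in a form close to that of Wanless and Wood~\cite{WW}. In this step each vertex first draws a small set of colors, an idea that Bradshaw and Masa\v r\'ik~\cite{BM} used for degenerate graphs.

Section 2 contains the counting lemma. Section 3 introduces the potential and describes a minimal counterexample. Theorems~\ref{main} and~\ref{explicit} are proved in Section 4, and Theorem~\ref{sharp} in Section 5. Section 6 lists what remains open. The proofs use no outside results.

We write $H[R]$ for the hypergraph formed by $R$ and the edges contained in $R$. When the lists are clear, $\ell(v)=|L(v)|$, and $m(X)=\max_{v\in X}\ell(v)$ for a nonempty vertex set $X$.

\section{A counting lemma}

Consider a finite set of variables. Each variable $x$ has a finite set $\Lambda(x)$ of values and a real number $\beta(x)$ with $0<\beta(x)\leq|\Lambda(x)|$. A {\em block} is a set of at least two variables, and a {\em pattern} is a nonempty family of pairwise disjoint blocks. An assignment of values {\em realizes} a pattern if it is constant on each of its blocks. The {\em weights} of a block $Q$ and of a pattern $\mathcal P$ are
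$$w(Q)=\frac{\min_{z\in Q}\beta(z)}{\prod_{z\in Q}\beta(z)},\qquad w(\mathcal P)=\prod_{Q\in\mathcal P}w(Q).$$
Note that
\begin{equation}\label{rep}
w(Q)\leq\prod_{z\in Q-y}\beta(z)^{-1}\qquad\mbox{for every } y\in Q.
\end{equation}

\begin{lemma}\label{count}
Let $\mathcal F$ be a family of patterns. Suppose that for every variable $x$, the patterns in $\mathcal F$ that involve $x$ have total weight at most $1-\beta(x)/|\Lambda(x)|$. Then some assignment realizes no pattern in $\mathcal F$.
\end{lemma}

{\bf Proof.} Call an assignment on a set $Y$ of variables {\em good} if it realizes no pattern of $\mathcal F$ lying in $Y$. Let $N(Y)$ be the number of good assignments on $Y$, so that $N(\emptyset)=1$. We show by induction on $|Y|$ that $N(Y)\geq\beta(x)N(Y-x)$ for every $x\in Y$. This implies the lemma.

There are $|\Lambda(x)|N(Y-x)$ assignments on $Y$ that are good on $Y-x$. If one of them is not good, then it realizes a pattern $\mathcal P\in\mathcal F$ involving $x$. Fix such a $\mathcal P$. Delete from each of its blocks one variable with the least $\beta$, and let $Z$ be the union of what remains. Then $w(\mathcal P)=\prod_{z\in Z}\beta(z)^{-1}$.

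An assignment realizing $\mathcal P$ is determined by its restriction to $Y-Z-x$ together with, if $x\notin Z$, its value at $x$. By induction,
$$N(Y-Z-x)\leq N(Y-x)\prod_{z\in Z-x}\beta(z)^{-1}.$$
Since $\beta(x)\leq|\Lambda(x)|$, in both cases at most $|\Lambda(x)|w(\mathcal P)N(Y-x)$ of our assignments realize $\mathcal P$. Subtracting these for all $\mathcal P$ leaves at least $\beta(x)N(Y-x)$ good assignments. \qed

\section{Preliminary results}

Fix $r\geq 3$. Once part of an edge is colored, the rest of it forbids at most one color. So we work with objects more general than hypergraphs.

\begin{defn}
A {\em system} $S=(V,L,E,M)$ consists of a nonempty finite set $V$, finite (possibly empty) lists $L(v)$, a multiset $E$ of subsets of $V$ of size at least $r$, called {\em edges}, and a multiset $M$ of {\em marked edges}. A marked edge is a pair $(e,i)$, where $\emptyset\neq e\subseteq V$ and $i$ is a color. A {\em coloring} of $S$ chooses a color from each list so that no edge is monochromatic and no marked edge $(e,i)$ has color $i$ on all of $e$.
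\end{defn}

For nonempty $R\subseteq V$, the subsystem $S[R]$ keeps the edges and marked edges contained in $R$. A system is {\em critical} if it has no coloring, but $S[R]$ has one for every nonempty $R\subsetneq V$. Every uncolorable system has a critical subsystem.

Let $c\geq 1$ be a real number and let $\delta:\{0,1,2,\ldots\}\to(0,1]$ be a nonincreasing function. Both will be chosen in Section 4. Put
$$g(j)=j-c-\sum_{i=1}^{j}\delta(i).$$
Thus $g(0)=-c$, and $g(j)-g(j-1)=1-\delta(j)\geq0$ for $j\geq 1$.

\begin{defn}
An edge has {\em cost} $1$, and a marked edge $(e,i)$ has cost $1-\delta(m(e))$. The {\em potential} $\rho_S(R)$ of a set $R\subseteq V$ is $\sum_{v\in R}g(\ell(v))$ minus the total cost of the edges and marked edges contained in $R$. The pair $(c,\delta)$ is {\em admissible} if $\rho_S(V)\leq -c$ for every critical system $S=(V,L,E,M)$.
\end{defn}

The cost of a marked edge is nonnegative, and it does not increase when the marked edge or a list shrinks. An $L$-critical hypergraph $H$ with edges of size at least $r$ is a critical system with $M=\emptyset$. So if $(c,\delta)$ is admissible, then
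\begin{equation}\label{adm}
|E(H)|\geq c+\sum_{v\in V(H)}g(\ell(v)).
\end{equation}

For the rest of the section, suppose that $(c,\delta)$ is not admissible. Let $S=(V,L,E,M)$ be a critical system with $\rho_S(V)>-c$. Choose it to minimize first $|V|$, then $|M|$, and then $\sum_{e\in E}|e|$. We write $\rho$ for $\rho_S$. For $R\subseteq V$, let $\partial R$ be the multiset of edges in $E$ that meet both $R$ and $V-R$, and let
$$D(R)=\sum_{e\in\partial R}\delta(m(e-R)).$$

\begin{claim}\label{gap}
If $\emptyset\neq R\subsetneq V$, then $\rho(R)>D(R)\geq 0$.
\end{claim}

{\bf Proof.} Since $\rho(V)>-c$, it is enough to prove that
\begin{equation}\label{ear}
\rho(V)\leq\rho(R)-c-D(R).
\end{equation}
We use induction on $|V-R|$. Let $\phi$ be a coloring of $S[R]$. Form a system $S'$ by adding to $S[V-R]$ the following marked edges, which we call {\em traces}:
\begin{itemize}
\item $(e-R,i)$, for each $e\in\partial R$ such that $\phi$ equals $i$ on all of $e\cap R$;
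\item $(e-R,i)$, for each $(e,i)\in M$ such that $e$ meets both $R$ and $V-R$ and $\phi$ equals $i$ on all of $e\cap R$.
\end{itemize}
A coloring of $S'$ together with $\phi$ would be a coloring of $S$. Hence $S'$ has a critical subsystem $S'[W]$. By the minimality of $|V|$, we have $\rho_{S'}(W)\leq-c$.

Let $R'=R\cup W$, and consider the edges and marked edges in $R'$ that meet both $R$ and $W$. Regard a missing trace as having cost $0$. Each such marked edge costs at least as much as its trace. Each such edge $e$ costs at least $\delta(m(e-R))$ more than its trace. Therefore
$$\rho(R')\leq\rho(R)-c-\sum_{e\in\partial R,\ e\subseteq R'}\delta(m(e-R)).$$
If $R'=V$, this is~(\ref{ear}). Otherwise $\rho(V)\leq\rho(R')-D(R')$ by induction. Every $e\in\partial R$ not contained in $R'$ lies in $\partial R'$ and satisfies $\delta(m(e-R'))\geq\delta(m(e-R))$. So~(\ref{ear}) follows again. \qed

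\begin{claim}\label{nomarks}
$M=\emptyset$, and every edge has exactly $r$ vertices.
\end{claim}

{\bf Proof.} Suppose that $(e,i)\in M$, and pick $v\in e$. Obtain $S'$ by deleting this marked edge and replacing $L(v)$ with $L(v)-i$. Every coloring of $S'$ is a coloring of $S$, so $S'$ has a critical subsystem $S'[W]$. By the choice of $S$, we have $\rho_{S'}(W)\leq -c$.

The change of $L(v)$ lowers $g(\ell(v))$ by at most $1-\delta(\ell(v))\leq 1-\delta(m(e))$, which is the cost of $(e,i)$. It does not raise any cost. So if $W=V$, then $\rho(V)\leq\rho_{S'}(V)\leq-c$, a contradiction. If $W\neq V$, then $\rho(W)\leq\rho_{S'}(W)+1\leq0$, contrary to Claim~\ref{gap}. Thus $M=\emptyset$.

Now suppose that some edge has more than $r$ vertices, and obtain $S'$ by replacing it with one of its $r$-element subsets. Again $S'$ has a critical subsystem $S'[W]$ with $\rho_{S'}(W)\leq-c$. We have $\rho(V)=\rho_{S'}(V)$ and $\rho(W)\leq\rho_{S'}(W)+1$, which gives the same two contradictions. \qed

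\begin{claim}\label{degrees}
Every $u\in V$ satisfies $g(\ell(u))>0$, and hence $\ell(u)>c$. Furthermore,
\begin{equation}\label{deg}
\sum_{e\ni u}\delta(m(e-u))<\ell(u)-1\qquad\mbox{for every }u\in V,
\end{equation}
and
\begin{equation}\label{sets}
|\{e\in E:e\subseteq R\}|+D(R)<\sum_{v\in R}\ell(v)\qquad\mbox{for every nonempty }R\subseteq V.
\end{equation}
\end{claim}

{\bf Proof.} If $|V|=1$, then by Claim~\ref{nomarks} the only list is empty, and so $\rho(V)=-c$. Thus $|V|\geq2$. Recall that $g(j)\leq j-c\leq j-1$. Claim~\ref{gap} for $R=\{u\}$ gives the first sentence and~(\ref{deg}). It also gives~(\ref{sets}) for $R\neq V$. For $R=V$, inequality~(\ref{sets}) follows from $\rho(V)>-c$. \qed

\section{Proofs of Theorems~\ref{main} and~\ref{explicit}}

For each theorem we choose $(c,\delta)$ and suppose that it is not admissible. We then color the system $S$ of Section 3, which is a contradiction.

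\subsection{Proof of Theorem~\ref{explicit}}

Let $c=1$ and $\eta=27(2/3)^r=8(2/3)^{r-3}$. Let $\delta(0)=1$ and $\delta(j)=\min\{1,\eta/j\}$ for $j\geq1$. Then $g(k-1)\geq k-2-\eta(1+\ln k)$, so by~(\ref{adm}) it suffices to show that $(c,\delta)$ is admissible.

Suppose not. Since $g(j)=-1$ for $j\leq\eta$, Claim~\ref{degrees} gives $\ell(v)>\max\{1,\eta\}$ for all $v$. Take the vertices as variables, with $\Lambda(v)=L(v)$ and $\beta(v)=(\ell(v)+1)/2\geq3/2$. For each edge $e$, take the pattern whose only block is $e$.

Let $u\in e$. Choose $z\in e-u$ with $\ell(z)=m(e-u)$, and apply~(\ref{rep}) with some $y\in e-u-z$. We get
$$w(e)\leq\frac1{\beta(u)}\cdot\frac{2}{m(e-u)}\left(\frac23\right)^{r-3}=\frac{\delta(m(e-u))}{4\beta(u)}.$$
By~(\ref{deg}), the patterns involving $u$ have total weight less than
$$\frac{\ell(u)-1}{2(\ell(u)+1)}<1-\frac{\beta(u)}{\ell(u)}.$$
By Lemma~\ref{count}, $S$ has a coloring. \qed

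\subsection{Proof of Theorem~\ref{main}: heads of edges}

Set
$$t=(1000r)^{10},\qquad \eta=\min\{1,\,t^{10}2^{-r}\},\qquad \delta(0)=\eta,\qquad \delta(j)=\eta/j^2\ \mbox{ for } j\geq1.$$
Let $c=1$ if $\eta<1$, and let $c=t^4$ if $\eta=1$. In both cases $\eta\geq2^{-r}$ and
$$c-1+\sum_{j\geq1}\delta(j)\leq c-1+2\eta\leq 2t^{14}2^{-r}\leq\varepsilon_r .$$
The last step uses $1000r\leq r^{7.3}$. Hence $g(j)\geq j-1-\varepsilon_r$, and by~(\ref{adm}) it suffices to show that $(c,\delta)$ is admissible. Suppose not.

For each edge $e$, fix a vertex $v_e\in e$ with the largest list, and put $a(e)=\ell(v_e)$ and $b(e)=m(e-v_e)$. We call $e$
\begin{itemize}
\item {\em major} if $b(e)\geq t^4$;
\item {\em minor} if $b(e)<t^4$ and $a(e)\geq t$;
\item {\em small} if $a(e)<t$.
\end{itemize}
If $\eta=1$, then all lists have more than $t^4$ colors by Claim~\ref{degrees}, so all edges are major. Thus
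\begin{equation}\label{eta}
\mbox{if a minor or small edge exists, then }\eta=t^{10}2^{-r}.
\end{equation}

We will give each major or minor edge a {\em head}, the vertex responsible for keeping it non-monochromatic. The head of a minor edge $e$ is $v_e$. For major edges we use the next claim.

\begin{claim}\label{heads}
One can choose in each major edge $e$ a head whose list has size at least $b(e)^{1/4}$, so that for every $v\in V$ the major edges with head $v$ satisfy
\begin{equation}\label{load}
\sum_e\eta\, b(e)^{-1/2}\leq r\ell(v).
\end{equation}
\end{claim}

{\bf Proof.} For a major edge $e$, let $T(e)=\{v\in e:\ell(v)\geq b(e)^{1/4}\}$. This set is nonempty. Let $R\subseteq V$ be nonempty, and suppose that $T(e)\subseteq R$. If $e\subseteq R$, then $e$ contributes $1$ to the left side of~(\ref{sets}). Otherwise $e\in\partial R$ and $m(e-R)<b(e)^{1/4}$. In both cases $e$ contributes at least $\eta\,b(e)^{-1/2}$. Therefore
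$$\sum_{e:\,T(e)\subseteq R}\eta\,b(e)^{-1/2}<\sum_{v\in R}\ell(v).$$
Since $|T(e)|\leq r$, there is a vertex $v\in R$ for which the major edges with $v\in T(e)\subseteq R$ satisfy~(\ref{load}). Make $v$ the head of these edges and delete $v$ from $R$. Starting with $R=V$ and repeating this step, we give each major edge exactly one head. \qed

Every head has a list of size at least $t$. For an edge $e$ with head $v$, define its {\em active part} by
$$A(e)=\begin{cases}\{v,v_e\}&\mbox{if } v\neq v_e \mbox{ and } a(e)>4^rb(e)^2,\\ e&\mbox{otherwise.}\end{cases}$$

\begin{claim}\label{active}
If $e$ has head $v$ and $u\in A(e)-v$, then $\delta(m(e-u))\geq2^{-5r}\ell(v)^{-16}$.
\end{claim}

{\bf Proof.} Since $\eta\geq2^{-r}$, it is enough to show that $m(e-u)\leq4^r\ell(v)^8$. This is clear if $v=v_e$. Otherwise $e$ is major and $b(e)\leq\ell(v)^4$. If $a(e)\leq4^rb(e)^2$, then $m(e-u)\leq a(e)\leq 4^r\ell(v)^8$. If $a(e)>4^rb(e)^2$, then $u=v_e$ and $m(e-u)=b(e)\leq\ell(v)^4$. \qed

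\subsection{Proof of Theorem~\ref{main}: coloring}

Give each vertex $v$ a set of $s(v)$ variables, called its {\em slots}, where
$$s(v)=1\ \mbox{ if }\ell(v)<t,\qquad s(v)=\lceil\ell(v)^{1/10}\rceil\ \mbox{ if }\ell(v)\geq t.$$
Each slot $x$ of $v$ has $\Lambda(x)=L(v)$ and $\beta(x)=\beta(v):=(1-1/r)\ell(v)\geq\frac23\ell(v)$. Put $\gamma(v)=s(v)/\beta(v)$. Then
\begin{equation}\label{big}
s(v)\leq2\ell(v)^{1/10}\quad\mbox{and}\quad\gamma(v)\leq3\ell(v)^{-9/10}\qquad\mbox{if }\ell(v)\geq t.
\end{equation}
All lists have size at least $2$, so $\gamma(v)\leq\frac1{2(1-1/r)}<1$ for every $v$. Since $(1-1/r)^{-(r-1)}<2.72$,
\begin{equation}\label{prod}
\mbox{a product of at least $r-3$ of the numbers $\gamma(v)$ is at most $22\cdot2^{-r}$.}
\end{equation}

An {\em $e$-block} consists of one slot of each vertex in $A(e)$. Let $\mathcal F$ consist of the following patterns.
\begin{enumerate}
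\item[(P1)] A single block formed by two slots of the same vertex.
\item[(P2)] A single block formed by the $r$ slots of the vertices of a small edge.
\item[(P3)] For a vertex $v$ with $\ell(v)\geq t$, a family of $s(v)$ disjoint blocks, each of which is an $e$-block for some edge $e$ with head $v$.
\end{enumerate}
Each block of a pattern in (P3) contains exactly one slot of $v$, so every slot of $v$ is used.

\begin{claim}\label{extract}
If some assignment realizes no pattern in $\mathcal F$, then $S$ has a coloring.
\end{claim}

{\bf Proof.} Let $C(v)$ be the set of colors in the slots of $v$. By (P1), $|C(v)|=s(v)$. Call a color $i\in C(v)$ {\em blocked} at $v$ if some edge $e$ with head $v$ has $i\in C(u)$ for all $u\in A(e)$.

If $\ell(v)<t$, then $v$ is not a head, so its color is not blocked. Suppose that $\ell(v)\geq t$ and all colors in $C(v)$ are blocked at $v$. Then each of them gives a monochromatic $e$-block for an edge $e$ with head $v$. These blocks have different colors, so they are disjoint. They form a realized pattern of type (P3), which is impossible.

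So we can color each $v$ with a color from $C(v)$ that is not blocked at $v$. Then no edge with a head is monochromatic. By (P2), no small edge is monochromatic. \qed

Let $e$ have head $v$. Let $\kappa(e)$ be the total weight of the $e$-blocks containing a given slot of $v$. It does not depend on the choice of the slot.

\begin{claim}\label{half}
For every vertex $v$, the sum of $\kappa(e)$ over the edges with head $v$ is at most $1/2$.
\end{claim}

{\bf Proof.} First let $A(e)=e$. Choose distinct $y,z\in e-v$ such that $y$ has the smallest and $z$ the largest list in $e-v$. Apply~(\ref{rep}) with the slot of $y$ left out, and sum over the choices of slots. This gives
\begin{equation}\label{kappa}
\beta(v)\kappa(e)\leq s(y)\prod_{u\in e-v-y}\gamma(u).
\end{equation}

CASE 1: $e$ is major and $A(e)=e$. Here $\ell(z)\geq b(e)\geq t$ and $s(y)\leq s(z)$. So by~(\ref{big}), (\ref{prod}) and~(\ref{kappa}),
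\begin{equation}\label{maj}
\beta(v)\kappa(e)\leq132\cdot2^{-r}b(e)^{-4/5}.
\end{equation}

CASE 2: $e$ is major and $A(e)=\{v,v_e\}$. Leaving out the slot of $v$ in~(\ref{rep}) gives $\kappa(e)\leq\gamma(v_e)\leq3a(e)^{-9/10}$. Since $\beta(v)\leq b(e)$ and $a(e)>4^rb(e)^2$, inequality~(\ref{maj}) holds again.

For a major edge we have $b(e)\geq t^4$, and also $2^{-r}\leq\eta$. So the right side of~(\ref{maj}) is at most $132\,t^{-6/5}\eta\,b(e)^{-1/2}$. By~(\ref{load}), the major edges with head $v$ contribute at most
$$132\,t^{-6/5}\,r\,\ell(v)/\beta(v)\leq198\,r\,t^{-6/5}<1/4.$$

CASE 3: $e$ is minor. Then $v=v_e$, $A(e)=e$ and $s(y)\leq t$. By~(\ref{prod}) and~(\ref{kappa}), $\beta(v)\kappa(e)\leq22\,t\,2^{-r}$. Also $\delta(m(e-v))>\eta t^{-8}$, so by~(\ref{deg}) fewer than $\ell(v)t^8/\eta$ minor edges have head $v$. By~(\ref{eta}), they contribute at most $33\,t^92^{-r}/\eta=33/t<1/4$. \qed

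\begin{claim}\label{total}
For every slot $x$, the patterns in $\mathcal F$ that involve $x$ have total weight at most $1/r$.
\end{claim}

{\bf Proof.} Let $x$ be a slot of $u$. We show that each of the three types contributes at most $1/(3r)$.

Patterns of type (P1) involve $x$ only if $\ell(u)\geq t$. Their total weight is at most $\gamma(u)\leq3t^{-9/10}<1/(3r)$.

Patterns of type (P2) involve $x$ only if $\ell(u)<t$. Each small edge $e\ni u$ has $\delta(m(e-u))>\eta t^{-2}$, so by~(\ref{deg}) there are fewer than $t^3/\eta$ of them. Each gives a pattern of weight at most $22\cdot2^{-r}$, by~(\ref{rep}) and~(\ref{prod}). By~(\ref{eta}), the total is at most $22\,t^{-7}<1/(3r)$.

Now consider type (P3). Let $Q$ be an $e$-block, where $e$ has head $v$. By Claim~\ref{half}, the patterns for $v$ that contain $Q$ have total weight at most $w(Q)2^{1-s(v)}$. In particular, the patterns for $v=u$ have total weight at most $2^{-s(u)}$. They exist only if $s(u)\geq1000r$, so this is less than $1/(6r)$.

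Suppose that $v\neq u$ and $u\in A(e)$. Leave out the slot of $v$ in~(\ref{rep}). Since all numbers $\gamma$ are less than $1$, the $e$-blocks containing $x$ have total weight at most $s(v)/\beta(u)$.

Put $s=s(v)$. Then $s\geq1000r\geq3000$ and $\ell(v)\leq s^{10}$. Hence $20r\,2^{5r}\leq2^{8r}\leq2^{s/125}$ and $s^{161}\leq2^{0.7s}$. With Claim~\ref{active}, this yields
$$s\,2^{1-s}\leq\frac{2^{-5r}s^{-160}}{10r}\leq\frac{\delta(m(e-u))}{10r}.$$
We sum over the edges $e\ni u$ and use~(\ref{deg}). The patterns for vertices $v\neq u$ that involve $x$ have total weight at most
$$\frac{\ell(u)}{10r\,\beta(u)}\leq\frac3{20r}<\frac1{6r}.$$
Thus type (P3) contributes at most $1/(3r)$. \qed

For every slot $x$ we have $1-\beta(x)/|\Lambda(x)|=1/r$. By Claim~\ref{total} and Lemma~\ref{count}, some assignment realizes no pattern in $\mathcal F$. By Claim~\ref{extract}, $S$ has a coloring. This contradiction proves Theorem~\ref{main}. \qed

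\section{Sharpness}

The construction combines two known ideas. One is the use of non-$2$-colorable hypergraphs with as many edges as vertices~\cite{Se,AH2}. The other is to attach a separate obstruction for each coloring of a fixed vertex set, as in the Descartes-type constructions of~\cite{AHZ,KN}.

\begin{lemma}\label{square}
For every $r\geq3$, there is an $r$-uniform hypergraph $B$ with $N\leq4^{r-1}$ vertices and $N$ edges such that:\\
(i) $B$ has no $2$-coloring;\\
(ii) $B$ minus any one edge is colorable from any lists of size at least $2$;\\
(iii) $B$ is colorable from any lists of size at least $2$, if one list has size at least $3$.
\end{lemma}

{\bf Proof.} Consider the words over $\{1,2\}$ that are empty or begin with $1$. Such a word is {\em open} if each letter occurs fewer than $r$ times. It is {\em closed} if it is not open but all its proper prefixes are open. Let $B_0$ have a vertex $x_\sigma$ for each open word $\sigma$. For each closed word $\tau$ with last letter $i$, let $B_0$ have the edge $\{x_\sigma:\sigma i\mbox{ is a prefix of }\tau\}$, which has size $r$. The closed words are the leaves of a binary tree of depth at most $2r-2$, so there are at most $4^{r-1}$ of them.

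Color the vertices with $1$ and $2$. By symmetry, assume that the vertex of the empty word has color $1$. Start from the empty word, and repeatedly append to the current word $\sigma$ the color of $x_\sigma$. We reach a closed word whose edge is monochromatic. So $B_0$ has no $2$-coloring.

Deleting the last maximal run of equal letters maps the closed words bijectively onto the open words. If $\tau$ is mapped to $\sigma$, then $x_\sigma$ lies in the edge of $\tau$. So the edges can be indexed as $e^v$, one for each vertex $v$, with $v\in e^v$. Draw an arc from each $v$ to each other vertex of $e^v$.

Call a strong component of this digraph {\em terminal} if no arc leaves it. Suppose that every terminal component induces a $2$-colorable hypergraph. Color these components, and then color the other vertices in order of their distance to them. Each gets the color opposite to that of an out-neighbor closer to the terminal components. This is a $2$-coloring of $B_0$, which is impossible. So some terminal component induces a hypergraph $B$ satisfying (i), and $B$ has as many edges as vertices.

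Fix $v\in V(B)$. For each $u\in V(B)-v$, choose an out-neighbor $u'$ closer to $v$. The pairs $uu'$ form a spanning tree. A proper coloring of this tree leaves no edge other than $e^v$ monochromatic, which proves (ii).

For (iii), let $v$ have a list of size at least $3$, and add a pair $vv'$ with $v'\in e^v-v$. This creates one cycle (possibly of length $2$), and it passes through $v$. Color the cycle greedily, ending at $v$, and then color the rest of the tree greedily. \qed

{\bf Proof of Theorem~\ref{sharp}.} Let $p=k-1\geq3$, and let $h\geq 2$ be an integer. Start with the complete $r$-uniform hypergraph on a set $X$ of $p(r-1)$ vertices. It is $p$-colorable, and each $p$-coloring uses every color exactly $r-1$ times.

For every ordered partition $(X_1,\ldots,X_p)$ of $X$ into sets of size $r-1$, add the following {\em chain}. Take new disjoint copies $B_1,\ldots,B_h$ of $B$, distinct vertices $y_i,z_i\in V(B_i)$ for each $i$, and a set $Y\subset X_3$ of size $r-2$. For $1\leq i<h$, add the {\em link} $\{z_i,y_{i+1}\}\cup Y$. For each new vertex $v$ and each $3\leq j\leq p$, add the edge $X_j\cup\{v\}$, except when $j=3$ and $v$ lies in a link. The chain has $hN$ new vertices and $hN(p-1)-h+1$ edges.

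The resulting hypergraph has no $p$-coloring. Indeed, given one, consider the chain in which $X_j$ is the class of color $j$ for every $j$. Its new vertices can use only colors $1$ and $2$, except that vertices in links may also use $3$. By Lemma~\ref{square}(i), $z_1$ has color $3$. Then $y_2$ does not have color $3$, so $z_2$ does, and so on. In the end $B_h$ is $2$-colored, a contradiction.

On the other hand, if one edge of a chain is deleted, then an arbitrary assignment of $p$ colors to $X$ extends to the rest of that chain. To see this, choose a copy $B_i$ that meets the deleted edge. The edges $X_j\cup\{v\}$ leave at least two colors for each new vertex, and at least three for each vertex in a link.

Color $B_1,\ldots,B_{i-1}$ in this order, and then $B_h,\ldots,B_{i+1}$. Each of these copies has a link to a copy that is still uncolored, so Lemma~\ref{square}(iii) applies. Finally, color $B_i$. All its vertices have at least two available colors, and either one of its edges is deleted or some vertex has three available colors. So Lemma~\ref{square}(ii) or (iii) applies.

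Let $H$ be a $k$-critical subhypergraph of our hypergraph. By the extension property, $H$ contains either all or none of the edges of each chain. It contains at least one chain, since the hypergraph on $X$ is $p$-colorable. The number of chains and the size of $X$ do not depend on $h$. Therefore $|V(H)|\geq hN$ and
$$|E(H)|\leq\left(p-1-\frac1N\right)|V(H)|+O_{k,r}(1).$$
Letting $h\to\infty$, we get $\alpha(k,r)\leq k-2-1/N\leq k-2-4^{1-r}$. \qed

\section{Concluding remarks}

Several questions are left open.

1. We have not found the exact value of $\alpha(k,r)$ for any $k\geq4$ and $r\geq 3$. Corollary~\ref{cor1} places $k-2-\alpha(k,r)$ between $4^{1-r}$ and $2^{-r+O(\log r)}$. What is the correct base of the exponent?

2. Our constant $C$ in Corollary~\ref{cor1} is enormous. Is $\alpha(k,3)\geq k-3$ for every $k$?

3. Does the least density of $k$-critical $3$-uniform hypergraphs of girth at least $q$ tend to $k-2$ as $q\to\infty$? Our proof does not use girth.

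\end{document}
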